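\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\tA}{\tilde A_6}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PSU}{PSU}

\begin{document}

\title[The alternating group of degree 6 and K3 surfaces]
{The alternating group of degree 6 and K3 surfaces in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keum, Oguiso and Zhang proved that there is exactly one action of an extension of $A_6$ by a cyclic group of order $4$ on a complex $K3$ surface. We show that in characteristic $p$ there is one such action for $p\ge5$, there are two for $p=3$, and there is none for $p=2$. We also determine, in every characteristic, the maximal finite groups of automorphisms of $K3$ surfaces which contain $A_6$ and act on the $2$-form with order at least $3$, together with the surfaces. A conjecture of Dolgachev and Kond\=o follows.
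\end{abstract}

\maketitle

\section{Introduction}

The group $A_6$ is one of Mukai's eleven maximal finite groups of symplectic automorphisms of complex $K3$ surfaces [Mu]. Its order has the prime divisors $2$, $3$, $5$, and in each of these characteristics it lies in a much larger simple group acting on a $K3$ surface, namely $\PSL(3,4)$, $\PSU(4,3)$ and $\PSU(3,5)$.

Consider a pair $(X,G)$ of a $K3$ surface and a finite subgroup $G<\Aut(X)$. Let $\alpha$ be the character of $G$ on $H^0(X,\Omega^2_X)$, let $G_s$ be its kernel, and call $I:=[G:G_s]$ the transcendental value. Two pairs are isomorphic if an isomorphism of the surfaces carries one group onto the other. We write $A_6.\mu_4$ for any group with a normal subgroup $A_6$ and cyclic quotient of order $4$. Keum, Oguiso and Zhang [KOZ1, Theorems 3.1 and 5.1, Proposition 4.1] proved that there is a unique complex pair $(F,\tA)$ whose group is an $A_6.\mu_4$. They also proved that it is the only complex pair with $A_6<G$ and $I\ge3$.

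In this note we establish the form which both statements take over an arbitrary algebraically closed field $k$ of characteristic $p>0$ (Theorems 3.1, 4.1 and 5.1). We assume nothing about the height or the Artin invariant of $X$, or about tameness. In the second statement we do not assume that $A_6$ is normal in $G$. The answer is as follows.
\[
\begin{array}{c|c|l}
p&\text{pairs with }G=A_6.\mu_4&\text{maximal pairs with }A_6<G,\ I\ge3\\ \hline
2&0&(X_2,\ \PGL(3,4).2)\\
3&2&(X_3,\ \PGU(4,3))\\
5&1&(F_5,\ \tA),\quad (X_5,\ C_2\times\PGU(3,5))\\
\ge7&1&(F_p,\ \tA)
\end{array}
\]
Here $F_p$ is ordinary if $p\equiv1\pmod 4$ and supersingular of Artin invariant $1$ if $p\equiv3\pmod4$. The surface $X_2$ is that of Dolgachev and Kond\=o, $X_3$ is the Fermat quartic, and $X_5$ is the double plane branched along the Fermat sextic.

In characteristic $3$ even the abstract group is no longer unique: both $\tA$ and $\GL(2,9)/\mu_4$ occur. They generate a group of order $2880$, which gives the only pair, in any characteristic, with $A_6$ normal of index greater than $4$. As an application we prove the conjecture made at the end of [DKo] that $X_2$ is the only $K3$ surface with an action of $\PGL(3,4).2$ (Corollary 5.6).

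Over $\mathbf C$, the structure of $\tA$ was found in [KOZ2], and Brandhorst and Hashimoto [BH] classified the extensions of all eleven Mukai groups. In characteristic $p$, tame symplectic groups and symplectic groups on supersingular surfaces were studied by Dolgachev and Keum [DKe], Ohashi and Sch\"utt [OS], and Wang and Zheng [WZ].

The closest work is that of Friesen [Fr]. For the surface of Artin invariant $1$, she determines the possible transcendental values when $G_s$ is a maximal symplectic group or a tame Mukai group. In particular she obtains $I=4$ for $G_s=A_6$ and $p\equiv3\pmod4$, $p\ge7$, and the three large groups in our table appear in her list. She also shows that, for $p>11$, symplectic groups outside Mukai's list have no non-symplectic extension. What we add is the treatment of all surfaces and all groups containing $A_6$, above all for $p=2,3,5$, and the uniqueness of the pairs. We do not classify the pairs with $I=2$.

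We first show that even a wild action of $A_6$ has the same coinvariant lattice as a complex one (Section 2). When $A_6$ is normal, this reduces the problem to a lattice of rank $3$, as in [KOZ1] and [BH] (Sections 3 and 4). When it is not, we show that $G$ preserves a Conway chamber of $II_{1,25}$ (Section 5). The use of these chambers goes back to Borcherds [Bo], and the embeddings we use come from [DKo], [KS] and [KKS].

\section{The coinvariant lattice of an $A_6$-action}

We begin with notation and the known results that we need. Lattices are even, root lattices are negative definite, and a root is a vector of norm $-2$. For a lattice $K$ we write $(A_K,q_K)$ for the discriminant form, $A_{K,\ell}$ for the $\ell$-part of $A_K$, and $l_\ell(K)$ for the minimal number of generators of $A_{K,\ell}$. For a finite group $B$ acting on $K$ we write $K^B$ for the invariant lattice and $K_B$ for its orthogonal complement.

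Let $K_1$ and $K_2$ be the orthogonal complements of each other in $K$. Then the glue $\Gamma=K/(K_1\oplus K_2)$ is the graph of an anti-isometry between subgroups of $A_{K_1}$ and $A_{K_2}$. We have $A_K=\Gamma^\perp/\Gamma$, and the projections $K^*\to K_i^*$ are onto [Ni2].

By a \emph{complex lattice of $B$} we mean $H^2(Y,\Z)_B$ for a faithful symplectic action of $B$ on a complex $K3$ surface $Y$. If $B$ acts faithfully on the $K3$ lattice and the coinvariant lattice is negative definite without roots, then it is a complex lattice of $B$ [Ni1]. No group of prime order greater than $7$ has a complex lattice. For the following groups the discriminant form depends only on the group [Ni1], [Ha]:
\begin{equation}\label{table}
\begin{array}{c|cccccccc}
B&C_2&C_3&C_5&C_7&C_3^2&D_8&A_5&A_6\\ \hline
\rank&8&12&16&18&16&15&18&19\\
A_K&2^8&3^6&5^4&7^3&3^4\times9&4^5&2^2\times3\times5^2&4\times3^2\times5
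\end{array}
\end{equation}
Here $n^e$ means $(\Z/n)^e$, and $D_8$ has order $8$. A $2$-group with a complex lattice of rank at most $17$ has order at most $32$ [Xi, Table 2].

The complex lattice of $A_6$ is unique, and we call it $S$. By [Ha] (see [BH, Sections 4 and 5]) the sequence
\begin{equation}\label{OS}
1\longrightarrow A_6\longrightarrow O(S)\longrightarrow O(q_S)\longrightarrow1
\end{equation}
is exact.

For $a\equiv6\pmod8$, let $M(a)$ be the lattice spanned by orthogonal vectors $H,v_1,v_2$ of norms $20,a,a$ and by $(H+v_1+v_2)/2$. Let $\psi$ be the isometry which fixes $H$ and sends $v_1\mapsto v_2\mapsto-v_1$. By [KOZ1, Section 4], $H^2(F,\Z)^{A_6}=M(6)$, on which $\tA$ acts through $\langle\psi\rangle$. Hence $-q_S=q_{M(6)}$. Its primary parts are the following:
\begin{itemize}
\item $\Z/4$, generated by $H/4+v_1/2$, with value $3/4$;
\item an anisotropic plane over $\F_3$, generated by $v_1/3$ and $v_2/3$;
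\item $\Z/5$, generated by $H/5$, with value $4/5$.
\end{itemize}
So $O(q_S)=\{\pm1\}\times D_8\times\{\pm1\}$, and $\psi$ acts as $(-1,r,1)$ with $r$ of order $4$. Therefore
\begin{equation}\label{tA}
\tA\ \text{ is the preimage in $O(S)$ of }\ \langle(-1,r,1)\rangle .
\end{equation}

A $K3$ surface $X$ over $k$ either has finite height or is supersingular, that is, $N:=\NS(X)$ has rank $22$ [MP], [KMP]. For supersingular $X$ we use the following facts.
\begin{enumerate}
\item[(S1)] We have $A_N\simeq(\Z/p)^{2\sigma}$, where $\sigma\ge1$ is the Artin invariant. The lattice $N$ is determined by $p$ and $\sigma$, and $q_N$ is anisotropic if $\sigma=1$. The group $\Aut(X)$ acts faithfully on $N$ [RuS].
\item[(S2)] An automorphism $g$ acts semisimply on $A_N\otimes k$, and all its eigenvalues have the same order as $\alpha(g)$. For odd $p$ this order divides $p^\sigma+1$ [Ny1, Theorems 1.12 and 2.1]. For $p=2$ see the proof of [OS, Theorem 3.1].
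\item[(S3)] If $p\ge5$ and $\sigma=1$, the period of $X$ is one of the two isotropic lines in $A_N\otimes k$. An isometry between the N\'eron--Severi lattices of two such surfaces which respects ample cones and periods comes from an isomorphism [Og].
\end{enumerate}

An action of $A_6$ is symplectic, since the group is perfect. The purpose of this section is to prove the following.

\begin{theorem}\label{coinv}
Let $X$ be a $K3$ surface over $k$ with $A_6<\Aut(X)$. Then $X$ is ordinary or supersingular. In the second case $N_{A_6}\simeq S$, and $A_6$ acts on it with character $5a+5b+9$.
\end{theorem}

\begin{lemma}\label{emb}
Let $X$ be supersingular, $B<\Aut(X)$ finite and symplectic, and $n=\rank N_B$.
\begin{enumerate}
\item $B$ acts trivially on $A_{N_B}$. In particular $|B|$ annihilates $A_{N_B}$, and $l_\ell(N_B)$ is at most the number of trivial composition factors of $N_B/\ell N_B$.
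\item If $n\le19$ and $l_p(N_B)<22-n$, then $N_B$ is a complex lattice of $B$. The same holds if $p=2$, $n=19$ and $A_{N_B,2}\simeq(\Z/2)^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $b\in B$ and $x\in N^*$ we have $(b-1)x\in N\cap(N_B\otimes\Q)=N_B$ by (S2). Since $N^*\to N_B^*$ is onto, this proves (1).

For (2) we apply [Ni2, Theorem 1.10.1] to find a lattice of signature $(3,19-n)$ with discriminant form $-q_{N_B}$. The signature condition is clear. At a prime $\ell\ne p$, the length and determinant conditions are supplied by $N^B\otimes\Z_\ell$. Indeed, this lattice has the required rank and discriminant form, and $\det N^B$ differs from $(-1)^{19-n}|A_{N_B}|$ by an even power of $p$. At $p$ the determinant condition is empty; in the last case this is because a form on $(\Z/2)^3$ has an orthogonal summand of order $2$.

Gluing gives the $K3$ lattice, to which the action of $B$ extends by (1). Finally, $N_B$ is orthogonal to an invariant ample class, so it is negative definite without roots.
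\end{proof}

\begin{proof}[Proof of Theorem \ref{coinv}]
The character of $A_6$ on $H^2(X,\Q_\ell)$ is integer valued and equals the character on crystalline cohomology. Write its nontrivial part as
\[
a\cdot5a+b\cdot5b+c\cdot(8a+8b)+d\cdot9+e\cdot10 .
\]
The table below gives the codimension of the fixed space of an element of each class [At]. Its last column is the codimension in $H^2$ when the order of the element is prime to $p$ [DKe, Sections 3 and 4].
\[
\begin{array}{c|ccccc|c}
&5a&5b&8a+8b&9&10&H^2\\ \hline
2A&2&2&8&4&6&8\\
3A&2&4&12&6&6&12\\
3B&4&2&12&6&6&12\\
4A&4&4&12&6&8&14\\
5A&4&4&12&8&8&16
\end{array}
\]
If $p$ is odd, the rows $2A$ and $4A$ give $c=e=0$, $d=1$ and $a+b=2$. If moreover $p\neq3$, the row $3A$ gives $a=b=1$. If $p=2$, the rows $3A$, $3B$, $5A$ give $a=b$, $c=0$ and $a+d+e=2$. In every case the invariants in $H^2$ have dimension at most $4$.

Suppose that $X$ has finite height $h$. The automorphism group of the formal Brauer group lies in a division algebra. The simple group $A_6$ contains $C_2^2$, so it acts trivially on the formal Brauer group. It therefore acts trivially on the part of slope $<1$ of $H^2_{\rm cris}(X)\otimes\Q$ and, by duality, on the part of slope $>1$. It also fixes an ample class. Thus $2h+1\le4$, and $X$ is ordinary.

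From now on $X$ is supersingular. Modulo $3$, each of $5a$, $5b$ has one trivial constituent, while $9$ and $10$ have none. Modulo $5$, the character $5a+5b+9$ has one trivial constituent [JLPW]. By Lemma \ref{emb}(2) and \eqref{table}, no symplectic element $u$ of order $2$ or $3$ has $\rank N_{\langle u\rangle}=10$. For $p=3$ this excludes $(a,b)=(2,0)$ and $(0,2)$. For odd $p$ we now have $l_p(N_{A_6})\le2$, and Lemma \ref{emb}(2) finishes the proof.

Let $p=2$, and let $P\simeq C_3^2$ be a Sylow $3$-subgroup of $A_6$. The case $a=e=1$ gives an involution with coinvariant rank $10$, so it does not occur. We exclude $a=0$ and $a=2$.

If $a=0$, then $N_{A_6}\otimes\Z_3$ is unimodular of rank at most $20$. Its primitive sublattice $N_P$ has rank $16$, so $l_3(N_P)\le4$. But $N_P$ is a complex lattice of $P$ by Lemma \ref{emb}, so $l_3(N_P)=5$, a contradiction.

Suppose that $a=2$. Take non-conjugate subgroups $B,B'\simeq A_5$ containing the same subgroup $C\simeq C_5$. The group $C$ fixes a line in each of $5a$ and $5b$. One of $B,B'$ fixes the first line and no vector of $5b$. The other fixes the second line and no vector of $5a$. Hence $N_B$ and $N_{B'}$ have rank $18$, and there is an isometry
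\begin{equation}\label{witt}
(N_{A_6}\oplus N_C)\otimes\Q\simeq(N_B\oplus N_{B'})\otimes\Q .
\end{equation}
The $C$-invariants of $N_B$ have rank $2$, so $l_2(N_B)\le2$, and likewise for $B'$. By Lemma \ref{emb}, the lattices $N_B$, $N_{B'}$, $N_C$ are complex. So \eqref{table} and \eqref{witt} show that $\det N_{A_6}$ is a square. Since $\det N=-2^{2\sigma}$, the plane $N^{A_6}\otimes\Q$ is hyperbolic.

Apply to \eqref{witt} the second residue homomorphism of Witt groups $\partial:W(\Q_3)\to W(\F_3)\simeq\Z/4$. It vanishes on $N$, $N^{A_6}$ and $N_C$, hence on the left side. On the other hand, $\partial N_B=\partial N_{B'}$ is the class of a form of rank $1$, because the common $3$-part of the discriminant forms has order $3$. So the right side gives $2\in\Z/4$, a contradiction.

Thus the character is $5a+5b+9$. By Lemma \ref{emb}(2) it remains to show that $|A_{N_{A_6},2}|\le8$. By Lemma \ref{emb}(1) it suffices to show that the largest trivial quotient $\bar Y$ of a $\Z_2[A_6]$-lattice $Y$ with character $5a$, $5b$ or $9$ has order at most $2$.

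Put $\epsilon=\frac19\sum_{u\in P}u$. Then $\epsilon Y$ has rank $1$ and maps onto $\bar Y$. For $t\in A_6$, the operator $\epsilon t$ acts on $\epsilon Y$ by a scalar $\lambda$, and $1-\lambda$ annihilates $\bar Y$. For $5a$ and $5b$, an element $t$ of order $4$ normalizing $P$ gives $\lambda=-1$. For $9$, realize $Y\otimes\Q_2$ in the permutation module on $\PP^1(\F_9)$; any $t$ moving the fixed point of $P$ gives $\lambda=-1/9$. In both cases $1-\lambda\in2\Z_2^\times$.
\end{proof}

In the ordinary case the problem reduces to the complex one.

\begin{lemma}\label{ord}
Let $X$ be ordinary and $A_6<G<\Aut(X)$ with $G$ finite. Then $A_6$ is normal in $G$, of index dividing $4$. If the index is $4$, then $p\equiv1\pmod4$, and for each such $p$ there is at most one such pair $(X,G)$.
\end{lemma}

\begin{proof}
Let $\mathcal X/W(k)$ be the canonical lift. It exists for every $p$, is functorial, and all line bundles lift to it [Ny2, Theorem 1.6, Proposition 1.8]; see also [Ta, Section 1] and [Sr]. So $G$ acts on $\mathcal X$ and preserves a relatively ample line bundle. By [Mu] and [KOZ1], the index is $1$, $2$ or $4$, and in the last case the geometric generic fibre is the pair $(F,\tA)$.

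In that case $G$ acts with order $4$ on $H^2(\mathcal X,\mathcal O)$, which is the Lie algebra of the formal Brauer group $\hat{\mathbf G}_m$ of $\mathcal X$. Since $\Aut(\hat{\mathbf G}_m)=\Z_p^\times$, we get $p\equiv1\pmod4$.

The generic fibres of two such pairs become isomorphic over a finite extension. The isomorphism respects the invariant polarizations up to multiples, because $\NS(F)^{\tA}$ has rank $1$. It extends to the models by [MM, Theorem 2], and the extension is equivariant.
\end{proof}

\section{Existence of $K3$ surfaces with an $A_6.\mu_4$-action}

In this section we construct all the pairs in the table of the introduction. For $p=2,3,5$, consider the following polarized supersingular $K3$ surfaces $(X_p,h_p)$ of Artin invariant $1$, and their groups $G_p:=\Aut(X_p,h_p)$; see [DKo], [KS], [KKS].
\[
\begin{array}{c|l|c|c|c}
p&X_p&h_p^2&G_p&I\\ \hline
2&\sum x_iy_i^2=\sum x_i^2y_i=0\ \text{ in }\PP^2\times\PP^2&14&\PGL(3,4).2&3\\
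3&x_0^4+x_1^4+x_2^4+x_3^4=0&4&\PGU(4,3)&4\\
5&z^2=x_0^6+x_1^6+x_2^6&2&C_2\times\PGU(3,5)&6
\end{array}
\]
The class $h_2$ has bidegree $(1,1)$. Each $G_p$ contains $A_6$ [At].

The surface $X_3$ contains $112$ lines, the totally isotropic planes of the Hermitian space $\F_9^4$. By Witt's theorem $G_3$ is transitive on ordered pairs of skew lines. Fix such a pair $l_1,l_2$, and let $\hat G<G_3$ be the stabilizer of the set $\{l_1,l_2\}$.

\begin{theorem}\label{exist}
\begin{enumerate}
\item For $p\ge5$ there is a pair $(F_p,\tA)$ with $I=4$ and an invariant polarization of degree $20$. The surface $F_p$ is ordinary if $p\equiv1\pmod4$, and supersingular with $\sigma=1$ if $p\equiv3\pmod4$.
\item For $p=3$, the group $\hat G$ has a normal subgroup $A_6$ with quotient $C_4\times C_2$. Its two subgroups of the form $A_6.\mu_4$ are $\GL(2,9)/\mu_4$ and $\tA$. Both have $I=4$, and they are not isomorphic.
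\end{enumerate}
\end{theorem}

\begin{proof}
Let $p\equiv1\pmod4$. By [KOZ1, Proposition 3.5], $F$ is the minimal resolution of the surface
\[
s^2(x^3+y^3+z^3)=3(s^2+t^2)xyz\quad\text{in }\PP^1\times\PP^2,
\]
and $\det\NS(F)=-36$. This surface is the base change of the Hesse pencil, ramified at two of its four fibres of type $I_3$. Over $W(k)$ it is singular only along six sections of ordinary double points. Blowing them up gives a smooth projective model of $F$. Let $F_p$ be the special fibre.

If $F_p$ were supersingular, then $\NS(F)\otimes\Z_p$ would split off $\NS(F_p)\otimes\Z_p$. The complement would have rank $2$, so $\sigma=1$, and the discriminant form would be a plane of square determinant. Such a plane is isotropic for $p\equiv1\pmod4$, contrary to (S1). So $F_p$ has finite height and Picard number $20$.

The cokernel of the specialization $\NS(F)\to\NS(F_p)$ is a $p$-group, so it is zero. Effective roots specialize to effective roots. Hence the invariant class of degree $20$ remains ample, and by [MM] the action of $\tA$ extends to the model after a finite base change. It is faithful on $\NS(F_p)$ and has $I=4$. By Theorem \ref{coinv}, $F_p$ is ordinary.

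Let $p\equiv3\pmod4$ and $p\ge7$, and put $M=M(-6p)$. The generators listed in Section 2 show that the prime-to-$p$ part of $q_M$ is $-q_S$, with $\psi$ acting as $(-1,r,1)$. Gluing $S$ and $M$ along this part gives a lattice $N$ of signature $(1,21)$ with $A_N=A_{M,p}\simeq(\Z/p)^2$. It is the N\'eron--Severi lattice of a supersingular surface $F_p$ with $\sigma=1$ [RuS].

Suppose that a root of $N$ is orthogonal to $H$, and let $y$ be its projection to $M^*$. Then $y\ne0$, since $S$ has no roots. The order of $y$ in $A_M$ is prime to $p$, so $y=(mv_1+nv_2)/6$ with $m,n\in\Z$. Pairing with $(H+v_1+v_2)/2$ gives $m\equiv n\pmod2$. But then $y^2=-p(m^2+n^2)/6\le-p/3<-2$, which is impossible. So we may identify $N$ with $\NS(F_p)$ in such a way that $H$ is ample.

By \eqref{OS} and \eqref{tA}, the isometries of $N$ which act on $M$ as powers of $\psi$ form a group isomorphic to $\tA$. They fix $H$. They act on $A_N$ through a group of rotations of order $4$, so they preserve both isotropic lines of $A_N\otimes k$. Now (S3) and (S2) prove (1).

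Let $p=3$. In dual bases of $l_1$ and $l_2$, the unitary matrices preserving both lines are $\operatorname{diag}(m,{}^t\bar m^{-1})$ with $m\in\GL(2,9)$. So $\hat G$ is generated by $\GL(2,9)/\mu_4$ and the exchange of the two bases, and it has the normal subgroup $\PSL(2,9)\simeq A_6$ of index $8$. The character $\alpha$ is the determinant, which equals $(\det m)^{-2}$ on the matrices above. Thus $\alpha$ and the action on $\{l_1,l_2\}$ identify $\hat G/A_6$ with $\mu_4\times C_2$. This gives two subgroups $A_6.\mu_4$, both with $I=4$.

The first is $\GL(2,9)/\mu_4$, whose image in $\Aut(A_6)$ is $\PGL(2,9)$. The exchange of bases induces the field automorphism of $\PSL(2,9)$, up to an inner one. So the second subgroup has image $M_{10}$, and the two are not isomorphic.

The lattice $\langle h_3,l_1,l_2\rangle$ has determinant $20$. By Theorem \ref{coinv} it has finite index in $M:=N^{A_6}$, where $N=\NS(X_3)$. Since $A_{M,2}\simeq A_{S,2}$, the index is $1$. So $A_M=\Z/20$ is glued to the prime-to-$3$ part of $A_S$, and $A_N=A_{S,3}$.

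Let $g$ generate the second subgroup modulo $A_6$. It acts on $M$ as the reflection in the primitive vector $l_1-l_2$ of norm $-4$. This reflection is trivial on $A_{M,5}$ and nontrivial on $A_{M,2}$. By (S2), $g$ has order $4$ on $A_N$. So the second subgroup is $\tA$, by \eqref{tA}.
\end{proof}

The next lemma replaces the Torelli theorem in characteristics $2$ and $3$.

\begin{lemma}\label{rigid}
Let $p\in\{2,3\}$, and let $h$ be an ample class on a $K3$ surface $X$. If $(\NS(X),h)$ is isometric to $(\NS(X_p),h_p)$, then $(X,h)\simeq(X_p,h_p)$.
\end{lemma}

\begin{proof}
The isometry respects ample cones, and hence the classes of smooth rational curves. For $p=3$, the numerical criterion of [SD] shows that $h$ embeds $X$ as a smooth quartic. It contains $112$ lines, so it is the Fermat quartic by [RaS].

Let $p=2$. Like $X_2$ [DKo, Section 3], the surface $X$ contains two families $\{E_x\}$ and $\{E_\lambda\}$ of $21$ disjoint smooth rational curves. They are indexed by the points $x$ and the lines $\lambda$ of $\PP^2(\F_4)$, and they meet according to incidence. They have $h$-degree $1$ and span $\NS(X)$.

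The $21$ divisors $2E_\lambda+\sum_{x\in\lambda}E_x$ lie in one class of square $2$ and have no common point. This class exhibits $X$ as the minimal resolution of a normal double plane $z^2+fz+g=0$, with $\deg f=3$ and $\deg g=6$. The curves $E_x$ go to singular points, which lie over $\{f=0\}$. The curves $E_\lambda$ go to $21$ distinct lines, each through five of these points. Hence $f=0$. The points and lines form a subplane of order $4$ of $\PP^2(k)$, so we may assume that it is $\PP^2(\F_4)$.

The section $dg$ of $\Omega^1_{\PP^2}(6)$ has isolated zeros and vanishes on $\PP^2(\F_4)$. Let $g'$ be the sextic obtained in the same way from $X_2$. The form $dg\wedge dg'$ has degree $9$ and vanishes doubly on $\PP^2(\F_4)$. So it vanishes on all $21$ lines, and is zero. Thus $dg'=c\,dg$ with $c\in k^\times$, and $g'-cg$ is a square. This gives an isomorphism $X\simeq X_2$ which respects the $42$ curves, and hence the polarizations.
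\end{proof}

\section{Uniqueness of the $A_6.\mu_4$-actions}

We now show that Theorem \ref{exist} gives all the actions, and we bound the extensions of $A_6$.

\begin{theorem}\label{unique}
Let $(X,G)$ be a pair over $k$ such that $G$ has a normal subgroup $A_6$.
\begin{enumerate}
\item Either $[G:A_6]$ divides $4$, or $p=3$ and $(X,G)\simeq(X_3,\hat G)$.
\item If $G/A_6\simeq C_4$, then $p\ne2$. For $p\ge5$ we have $(X,G)\simeq(F_p,\tA)$. For $p=3$ the pair is one of the two in Theorem \ref{exist}(2).
\end{enumerate}
\end{theorem}

By Theorem \ref{coinv}, Lemma \ref{ord} and Theorem \ref{exist}, we may assume that $X$ is supersingular. Put $M=N^{A_6}$ and identify $N_{A_6}$ with $S$. Then $M$ has signature $(1,2)$, and
\begin{equation}\label{M}
q_{M,\ell}\simeq-q_{S,\ell}\quad(\ell\ne p),\qquad \det M=180\,p^{2j}\quad\text{for some }j\in\Z .
\end{equation}
Let $H\in M$ be a primitive $G$-invariant ample class, $n=H^2$, and $T=H^\perp\subset M$. We call the action of $A_6$ \emph{special} if $p=3$ and $3\nmid\det M$.

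\begin{lemma}\label{faith}
A symplectic automorphism of $X$ which is trivial on $M$ lies in $A_6$. If the action is not special, then $G/A_6$ acts faithfully on $T$.
\end{lemma}

\begin{proof}
Let $g$ be trivial on $M$. If $g$ is symplectic, then $(g-1)N^*\subset S$. So $g$ is trivial on $A_S$, and $g\in A_6$ by \eqref{OS}.

Otherwise $g-1$ is invertible on $A_N$ by (S2). So every class of $A_N$ is represented in $N^*\cap(S\otimes\Q)$, and $A_N$ embeds in $A_S$. This forces $p=3$ and $A_N=A_{S,3}$. Then $S\otimes\Z_3$ is an orthogonal summand of $N\otimes\Z_3$ with unimodular complement, so the action is special.
\end{proof}

\begin{lemma}\label{three}
No element of $G$ acts on $T$ with order $3$.
\end{lemma}

\begin{proof}
Otherwise $T$ is a rescaled root lattice $A_2$, and $[M:\Z H\oplus T]$ divides $3$. By \eqref{M}, $n\in15\,\Q^{\times2}$. Take $\ell\in\{2,5\}$ different from $p$. Since $A_{M,\ell}$ is cyclic, $T\otimes\Z_\ell$ is unimodular.

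For $\ell=2$ we get $n=4u$ with $u\equiv7\pmod8$. So the generator $H/4$ of $A_{M,2}$ has value $7/4$ instead of $3/4$. For $\ell=5$ we get $n=5u$ with $u$ a non-square modulo $5$. So the generator $H/5$ has value $u/5$, whereas the values of $-q_{S,5}$ are squares divided by $5$. Both cases contradict \eqref{M}.
\end{proof}

\begin{lemma}\label{four}
Suppose that $g\in G$ acts on $T$ with order $4$. Then $p\ge7$, $p\equiv3\pmod4$, and $M=M(-6p)$ with $g$ acting as $\psi$.
\end{lemma}

\begin{proof}
The lattice $T$ has an orthogonal basis $v_1$, $v_2=gv_1$ of norm $-a$, with $a$ even. The quotient $M/(\Z H\oplus T)$ embeds in the $g$-invariants of $A_T$. So either $M=\Z H\oplus T$, or $M$ is generated over this lattice by $(H+v_1+v_2)/2$.

First let $p$ be odd. The form $q_{S,p}$ is anisotropic, so the $p$-part of the glue is nondegenerate. It therefore splits off $A_{M,p}$, and its complement embeds in $A_N$. Thus $A_{M,\ell}$ is elementary for every odd $\ell$, including $p$. So the odd parts of $n$ and $a$ are squarefree.

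Since $A_{M,2}\simeq\Z/4$, the index of $\Z H\oplus T$ is $2$, and $na^2/4=180p^{2j}$. It follows that $n=20$, that $a\in\{2,6\}$ if $p=3$, and that $a\in\{6,6p\}$ if $p\ge5$. Since $M$ is even, $(20-2a)/4$ is even, that is, $a\equiv2\pmod8$. The value $a=2$ is impossible, as $H$ is ample. Hence $a=6p$ with $p\equiv3\pmod4$ and $p\ge7$.

Now let $p=2$; we shall find a root orthogonal to $H$. By \eqref{M}, the odd part of $a$ is $3$, and $A_{M,3}$ is generated by $v_1/3$ and $v_2/3$. By Lemma \ref{faith} we have $g^4\in A_6$, and $k^\times$ has no $2$-torsion. So $g$ is symplectic, and it is trivial on $A_N$.

Given $y\in T^*$, choose $x\in N^*$ with projection $y$ to $T^*$, and let $s$ be its projection to $S^*$. Then
\[
(1-g)s+(1-g)y\in N,\qquad (1-g^2)s+2y\in N .
\]
As $g^2$ is trivial on $A_{S,2}=\Z/4$, the second relation shows that $2y$ has odd order in $A_T$. Hence $a=6$. The first relation, for $y=v_1/2$, shows that $(v_1-v_2)/2$ is glued to the element of order $2$ of $A_S$. Therefore the $18$ elements of $A_S$ annihilated by $6$ are glued to the $18$ classes
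\begin{equation}\label{classes}
(m_1v_1+m_2v_2)/6,\qquad m_1,m_2\in\{0,\pm2\}\ \text{ or }\ m_1,m_2\in\{\pm1,3\}.
\end{equation}

The group $A_6<M_{24}$ acts on the Niemeier lattice with root system $A_1^{\oplus24}$, with orbits of lengths $1,1,6,6,10$ on the simple roots. The coinvariant lattice has rank $19$, no roots, and discriminant group $\Z/3\oplus\Z/60$ [KOZ1, Lemma 4.7]. So it embeds primitively in the $K3$ lattice [Ni2], and it is $S$.

A root in an orbit of length $6$ projects to a vector $s_0\in S^*$ with $6s_0\in S$ and $s_0^2=-5/3$. The vector $y_0$ in \eqref{classes} which is glued to $s_0$ has $y_0^2\equiv-1/3\pmod{2\Z}$. This forces $m_1,m_2=\pm1$ and $y_0^2=-1/3$. So $s_0+y_0$ is a root of $N$ orthogonal to the ample class $H$, a contradiction.
\end{proof}

\begin{lemma}\label{special}
If the action is special, then $(X,G)$ is isomorphic to $(X_3,G')$ for a subgroup $G'<\hat G$.
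\end{lemma}

\begin{proof}
Here $\det M=20$, and $q_M$ is the prime-to-$3$ part of $-q_S$. This determines $M$ [Ni2, Corollary 1.13.3], and by \eqref{OS} it determines $N$ with its subgroup $A_6<O(N)$. The action of $A_6<\hat G$ on $X_3$ is special too. So there is an isometry $\varphi:N\to\NS(X_3)$ which carries one $A_6$ onto the other and respects positive cones.

There is a unique element $\omega$ of the Weyl group such that $\omega\varphi$ respects ample cones. Both ample cones are $A_6$-invariant, so by uniqueness $\omega$ commutes with $A_6$. We replace $\varphi$ by $\omega\varphi$. By Lemma \ref{rigid} we may then assume that $X=X_3$ and $M=\langle h_3,l_1,l_2\rangle$, for some pair of skew lines $l_1,l_2$.

There are lines on $X_3$ meeting only $l_1$, only $l_2$, and both. Hence a nef class $xh_3+y_1l_1+y_2l_2$ satisfies
\[
x\ge2y_i,\qquad x+y_i\ge0\quad(i=1,2),\qquad x+y_1+y_2\ge0 .
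\]
These inequalities define the cone over a pentagon, whose edges are spanned by the primitive vectors
\[
2h_3+l_1+l_2,\quad 2(h_3-l_2)+l_1,\quad h_3-l_2,\quad h_3-l_1,\quad 2(h_3-l_1)+l_2 .
\]
Each is nef: $|h_3-l_i|$ is a pencil without base points, and the other three classes have nonnegative degree on $l_1$ and $l_2$. So this cone is the intersection of the nef cone with $M\otimes\mathbf R$, and $G$ preserves it.

The five norms are $20,2,0,0,2$. Thus $G$ fixes $2h_3+l_1+l_2$ and preserves the set $\{h_3-l_1,h_3-l_2\}$. The sum of these three vectors is $4h_3$. So $G$ fixes $h_3$ and preserves $\{l_1,l_2\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
The special case follows from Lemma \ref{special} and Theorem \ref{exist}(2). Otherwise, by Lemmas \ref{faith} and \ref{three}, $G/A_6$ is a subgroup of $O(T)$ with no element of order $3$. If it has no element of order $4$, it is contained in $C_2^2$, and there is nothing more to prove.

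So we may assume the conclusion of Lemma \ref{four}. Then $A_N=A_{M,p}\simeq T/pT$, and $\sigma=1$. A reflection of $T$ has eigenvalues $1$ and $-1$ on $A_N$, so by (S2) it is not induced by an automorphism. Hence $G/A_6=\langle\psi\rangle$, and $G$ is the group of all isometries of $N$ which act on $M$ as powers of $\psi$.

By \eqref{OS}, the gluing of $S$ and $M$ is unique up to $O(S)$. So there is an isometry $N\to\NS(F_p)$ which respects $H$ and carries $G$ onto $\tA$. Again by \eqref{OS}, the reflection $v_2\mapsto-v_2$ of $M$ extends to $N$. The extension fixes $H$, normalizes $G$, and exchanges the two isotropic lines of $A_N\otimes k$. After composing with it if necessary, our isometry respects periods, and (S3) gives $(X,G)\simeq(F_p,\tA)$.
\end{proof}

\section{Leech roots and the maximal groups containing $A_6$}

In this last section we remove the assumption that $A_6$ is normal.

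\begin{theorem}\label{max}
Let $(X,G)$ be a pair over $k$ with $A_6<G$ and $I\ge3$. Then one of the following holds.
\begin{enumerate}
\item $p\ge5$ and $(X,G)\simeq(F_p,\tA)$.
\item $p\in\{2,3,5\}$ and $(X,G)\simeq(X_p,G')$ for a subgroup $G'<G_p$.
\end{enumerate}
In particular there is exactly one maximal such pair for each $p\ne5$, and there are exactly two for $p=5$.
\end{theorem}

\begin{proof}
The last sentence follows from the rest, since $F_5$ is ordinary and $X_5$ is not. If $A_6$ is normal in $G$, we apply Theorem \ref{unique}. So assume that it is not. Then $X$ is supersingular, by Theorem \ref{coinv} and Lemma \ref{ord}. Let $E<G_s$ be the normal closure of $A_6$ in $G$, and let $H$ be a $G$-invariant ample class.

\begin{claim}\label{len}
We have $\rank N^E\le2$ and $2\sigma\le l_p(N_E)\le l_p(S)+2$.
\end{claim}

\begin{proof}
If $N^E$ had rank $3$, then $E=A_6$ by the first part of Lemma \ref{faith}, whose proof does not involve $G$. Take $g\in G$ with $\alpha(g)$ of order $I$. It fixes $H\in N^E$, so $g^2$ is trivial on $N^E$. By (S2), $g^2-1$ is invertible on $A_N$, which is a subquotient of $A_{N_E}\oplus A_{N^E}$. Taking the parts on which $g^2-1$ is invertible, we see that $A_N$ is a subquotient of $A_{N_E}$. The last inequality holds because $S$ has corank at most $2$ in $N_E$.
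\end{proof}

\begin{claim}
We have $p\le5$.
\end{claim}

\begin{proof}
Let $p\ge7$. We show that $N_E/pN_E$ has at most one trivial composition factor; this contradicts Lemma \ref{emb}(1) and Claim \ref{len}. If $p\nmid|E|$ there is none, so assume that $p$ divides $|E|$.

Since $\rank N_E\le21$, the group $E$ has no element of order $p^2$. Suppose that it contains $B\simeq C_p^2$. Then $N_B\otimes\Q$ is a sum of at most $21/(p-1)$ irreducible representations of dimension $p-1$. An element $u\ne1$ in the kernel of one of them has $\rank N_{\langle u\rangle}\le12$ and $l_p(N_{\langle u\rangle})\le2$. This contradicts Lemma \ref{emb}(2) and \eqref{table}. So a Sylow $p$-subgroup of $E$ has order $p$.

Each irreducible constituent $\chi$ of $N_E\otimes\mathbf C$ is nontrivial on some $G$-conjugate of $A_6$. By Theorem \ref{coinv}, it contains one of the rational characters $5a$, $5b$, $9$ of that conjugate, and these occur only once in $N_E$. Hence $\chi$ is rational and has multiplicity one.

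Now we use the Brauer tree of the principal $p$-block of $E$ [Fe, Chapter VII]. The trivial Brauer character is an edge, one end of which is the trivial character. The other end is either a single character or a family of irrational exceptional characters, and the decomposition numbers are $0$ or $1$. So at most one $\chi$ contains the trivial Brauer character, and it does so once.
\end{proof}

\begin{claim}
We have $\sigma=1$.
\end{claim}

\begin{proof}
By Claim \ref{len}, the only other possibility is $p=3$ and $\sigma=2$. Then $I\in\{5,10\}$ by (S2). Let $B\simeq D_8$ be a subgroup of $A_6$, and let $D$ be a Sylow $2$-subgroup of $G_s$ containing $B$. By the Frattini argument, $D$ is normalized by an element $g$ of $5$-power order with $\alpha(g)\neq1$.

Since $l_3(N_D)=0$, we have $A_N=A_{N^D,3}$. So $g$ acts nontrivially on $N^D$. As it fixes $H$, we get $\rank N^D\ge5$. By Lemma \ref{emb}, $N_D$ is a complex lattice of rank at most $17$, so $|D|\le32$.

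Suppose that $g$ does not centralize $D$. Then it acts nontrivially on the Frattini quotient of $D$. As $D$ is not abelian, this quotient is $\F_2^4$ and $|D|=32$. Squaring is a nonzero $g$-invariant quadratic form on $\F_2^4$. The number of vectors on which it does not vanish is even and divisible by $5$, hence equal to $10$. So $D$ has $11$ involutions and $20$ elements of order $4$, whose traces on $N$ are $6$ and $2$. This gives $\rank N^D=(22+66+40)/32=4$, a contradiction.

Thus $g$ centralizes $B$. Over $\Z_2$, every $\langle g\rangle$-module is the direct sum of its invariants and a canonical complement, which we call its moving part. By Lemma \ref{emb} and \eqref{table}, we have equivariant isomorphisms $A_{N^B,2}\simeq A_{N_B}$, and these groups are $(\Z/4)^5$. We count the generators of the moving part in two ways.

The lattice $N^B$ has rank $7$. Its moving part has rank $4$ and its invariant part has rank $3$. So the moving part of $A_{N^B,2}$ needs at least $2$ and at most $4$ generators.

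Let $z$ be the central involution of $B$. The traces show that $N_B\otimes\Q$ is the sum of three isotypic spaces of dimensions $1,3,3$ and of $N_{\langle z\rangle}\otimes\Q$. The latter consists of four copies of the absolutely irreducible $2$-dimensional representation. The element $g$ is trivial on the first three spaces. On the last it acts through $\GL(4,\Q)$, hence either trivially or without fixed vectors. So the moving part of $N_B\otimes\Z_2$ is $0$ or $N_{\langle z\rangle}\otimes\Z_2$. By \eqref{table}, the moving part of $A_{N_B}$ needs $0$ or $8$ generators, a contradiction.
\end{proof}

We now embed $N$ in $\Pi:=II_{1,25}$. Let $R$ be $D_4$ for $p=2$ and $A_2^{\oplus2}$ for $p=3$. For $p=5$ let $R$ be the overlattice of index $3$ of $A_2\oplus A_2(5)$; its roots are those of $A_2$. In each case $q_R\simeq-q_N$, so $N$ and $R$ glue to $\Pi$. Every nonzero vector of $R^*$ has norm at most $-2/5$.

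Fix simple roots for $R$. They are preserved by an isometry $\gamma$ of order $p+1$ which acts on $A_R$ with the same order. For $p=2,3$ it is a diagram automorphism. For $p=5$ it is the diagram automorphism of $A_2$ together with the rotation of $A_2(5)$ through $\pi/3$. The group $O(q_N)$ is dihedral of order $2(p+1)$, and $G$ acts on $A_N$ through a cyclic group of order $I\ge3$. So the action of $G$ extends to $\Pi$, with $G$ acting on $R$ through $\langle\gamma\rangle$.

\begin{claim}\label{roots}
Every root of $\Pi$ orthogonal to $H$ lies in $R$.
\end{claim}

\begin{proof}
Such a root is not in $N$, since $H$ is ample. So if it is not in $R$, its projection to $N^*$ belongs to the $G$-invariant set
\[
\Sigma:=\{x\in N^*\mid (x,H)=0,\ -8/5\le x^2<0\}.
\]
Let $x_1,\dots,x_m$ be the elements of $\Sigma$ in one class of $A_N$. Their norms are congruent modulo $2$, so they have a common norm $-\nu$. For $i\ne j$ the vector $x_i-x_j\in N$ is orthogonal to $H$ and so has norm at most $-4$. Thus $(x_i,x_j)\ge2-\nu$, and
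\[
0\ge(x_1+\dots+x_m)^2\ge-m\nu+m(m-1)(2-\nu).
\]
Hence $m\le2/(2-\nu)\le5$.

Each conjugate of $A_6$ is trivial on $A_N$ and has no nontrivial action on five or fewer points. So $E$ fixes $\Sigma$ pointwise. By Claim \ref{len}, $\Sigma$ then lies on a line, and $gx=\pm x$ for all $x\in\Sigma$ and $g\in G$. An element of $\Sigma$ is nonzero in $A_N$. So its existence would contradict (S2) and $I\ge3$.
\end{proof}

By Conway's theorem [CS, Chapter 27], each closed chamber of the reflection group of $\Pi$ has a unique Weyl vector $w$. This vector is isotropic, lies in the closure of the positive cone, and has product $1$ with all the simple roots of the chamber, the Leech roots.

By Claim \ref{roots}, exactly one chamber $\mathcal D$ contains $H$ and has the chosen simple roots of $R$ among its Leech roots. So $G$ preserves $\mathcal D$ and fixes $w$. Write $w=h+w_R$ with $h\in N^*$ and $w_R\in R^*$.

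The vector $w_R$ is $G$-invariant, so it lies in the span of the roots of $R$, also when $p=5$. It is therefore determined by its products with the simple roots. We find that $w_R\in R$, of norm $-14$, $-4$, $-2$ for $p=2,3,5$. So $h\in N$, with $h^2=14$, $4$, $2$. A root $\delta\in N$ with $(\delta,H)>0$ is a sum of Leech roots, so $(\delta,h)=(\delta,w)>0$. Also $(h,H)=(w,H)>0$. Thus $h$ is a $G$-invariant ample class, and it remains to show that $(X,h)\simeq(X_p,h_p)$.

Let $p=2$ or $3$. In [DKo, Section 3] and [KS], the lattice $\NS(X_p)$ is identified with $R^\perp$, and a chamber $\mathcal D_0$ is found which has the simple roots of $R$ among its Leech roots and whose Weyl vector projects to $h_p$. The walls of $\mathcal D_0\cap(R^\perp\otimes\mathbf R)$ are determined there. For $p=2$, each is the mirror of a reflection of $R^\perp$. For $p=3$, each is either the mirror of a root or is shared with a translate under $\Aut(X_3)$.

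Hence the translates of this cone under $O(R^\perp)$ cover the positive cone. We may therefore choose the identification $N=R^\perp$ so that $H\in\mathcal D_0$. Then $\mathcal D=\mathcal D_0$, so $(N,h)\simeq(\NS(X_p),h_p)$, and Lemma \ref{rigid} applies.

Let $p=5$. The ample class $h$ of degree $2$ makes $X$ a double plane branched along a smooth $A_6$-invariant sextic $C$. In characteristic $5$, the group $A_6$ has exactly two nontrivial projective representations of degree $3$, and they are Frobenius twists of each other [JLPW]. Since $A_6<\PGU(3,5)$, each of them preserves a curve $C_0$ projectively equivalent to the Fermat sextic.

Suppose that $C\ne C_0$. Then $C$ cuts on $C_0$ the divisor, of degree $36$, of a regular quadratic differential $\eta$. This $\eta$ is invariant, since $A_6$ is perfect. The stabilizer of a point of $C_0$ has a normal $5$-subgroup with cyclic quotient. So it is either cyclic of order at most $5$ or dihedral of order $10$. Hence the divisor of $\eta$ is a single reduced orbit of $36$ points, each fixed by an involution. But an invariant quadratic differential vanishes to even order at a fixed point of an involution. This contradiction gives $C=C_0$, and so $(X,h)\simeq(X_5,h_5)$.
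\end{proof}

Dolgachev and Kond\=o conjectured the next statement for the group $\PGL(3,4).2$. It already holds for the subgroup of index $2$.

\begin{corollary}
If $\PGL(3,4)$ acts faithfully on a $K3$ surface $X$ over an algebraically closed field, then the characteristic is $2$ and $X\simeq X_2$.
\end{corollary}

\begin{proof}
The group $G=\PGL(3,4)$ contains $A_6$ as a non-normal subgroup, and $I\in\{1,3\}$. By [Mu], Theorem \ref{coinv} and Lemma \ref{ord}, the characteristic is positive and $X$ is supersingular.

Suppose that $I=1$. The only nontrivial irreducible character of $\PSL(3,4)$ of degree at most $22$ has degree $20$ [At]. Its only rational extension to $G$ is the nontrivial part of the permutation character on $\PP^2(\F_4)$. On the remaining plane in $N\otimes\Q$, the group $G$ acts through $C_3$ and fixes an ample class, so it acts trivially. The element $u=\operatorname{diag}(1,1,\zeta_3)$ has five cycles of length $3$ on $\PP^2(\F_4)$. So $\rank N_{\langle u\rangle}=10$, contrary to Lemma \ref{emb}(2) and \eqref{table}.

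Hence $I=3$, and Theorem \ref{max} embeds $G$ in $G_2$ or $G_5$. The second case is impossible, since $|G|=60480$ does not divide $|G_5|=756000$.
\end{proof}

\end{document}
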